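\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amscd}
\usepackage[mathscr]{eucal}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{thm}
\newtheorem{sublem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{para}[thm]{}
\theoremstyle{remark}
\newtheorem{subrem}[equation]{Remark}

\newcommand{\sE}{\mathscr{E}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\Dqc}{\mathbf{D}_{\mathrm{qc}}}
\newcommand{\Dqcpl}{\mathbf{D}^{+}_{\mathrm{qc}}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\vG}{\varGamma}
\newcommand{\RH}{\mathsf{R}\mathcal{H}om}
\newcommand{\RHqc}{\mathsf{R}\mathcal{H}om^{\mathrm{qc}}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bc}{\rightsquigarrow}
\newcommand{\xto}{\xrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\supp}{supp}
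\DeclareMathOperator{\spec}{Spec}

\begin{document}

\title[Comparing twisted inverse images via base change]
{Comparing the two twisted inverse image pseudofunctors via base change}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Grothendieck duality, twisted inverse image, flat base change, support.}
\subjclass[2020]{Primary 14F08. Secondary 13D09}

\begin{abstract}
For separated essentially-finite-type maps $f$ of noetherian schemes, Iyengar,
Lipman and Neeman constructed a pseudofunctorial map from the right adjoint
$f^\times$ of $\R f_*$ to the twisted inverse image $f^!$. They showed that it
commutes with flat base change and is invertible along proper supports. We give a
short proof of these results in their original generality. Base change is treated
first, for maps that are proper over a localization of their target. Each identity
needed for pseudofunctoriality can then be checked after a base change that makes
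all the maps in it proper. The results on supports are obtained without the
classification of localizing subcategories.
\end{abstract}

\maketitle

\section*{Introduction}

On the category $\sE$ of separated essentially-finite-type maps of noetherian
schemes, duality theory provides two pseudofunctors $(-)^\times$ and $(-)^!$ that
agree on proper maps. The main theorem of Iyengar, Lipman and Neeman
\cite[Theorem 2.1.4, with Propositions 2.2, 2.3.2 and 2.3.5]{ILN} compares them on
all of $\sE$:

\smallskip
\noindent\emph{There is exactly one pseudofunctorial map
$\psi\colon(-)^\times\to(-)^!$ that is the identity on proper maps and is given by
\eqref{psij} on localizing immersions. It is compatible with flat base change, and
$\psi(f)$ becomes invertible under local cohomology, tensor product, internal hom
and inverse image, whenever the supports involved are proper over the target
of~$f$.}
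\smallskip

The precise statements are Theorems~\ref{main} and~\ref{supports} below. We prove
them from the standard background recalled in \S\ref{prelim}, using no result
proved in \cite{ILN}.

The construction in \cite{ILN} goes through an auxiliary map $\id\to f^!\R f_*$.
Three diagram chases, with eighteen numbered subdiagrams in all, show that this map
is well defined and pseudofunctorial, and base change requires a further chase.
Here these are replaced by a uniqueness principle: \emph{if $f$ factors through a
localizing immersion $t$ into its target, then a map $f^\times\to f^!$ is determined
by its base change along~$t$}. For the maps $f=tq$ with $q$ proper, this principle
defines $\psi(f)$, shows that it commutes with base change, and reduces
multiplicativity to the trivial case of proper maps (Lemma~\ref{nearly}). Two
short computations then extend $\psi$ to~$\sE$.

The treatment of supports in \cite{ILN} rests on the classification of localizing
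tensor ideals \cite{Nm1,AJS} and on Thomason's perfect complexes with prescribed
support \cite{T}. We use neither. Everything follows from the fact that the support
of the cone of $\psi(f)$ avoids the subsets in question (Lemma~\ref{cone}). The two
elementary lemmas on supports that are needed are proved in Appendix~\ref{app}.
In \S\ref{appl} we recall how the formula for $f^!$ of a flat map results.

Several other treatments are related to ours. A precursor of $\psi$ is in
\cite[Exercise 4.2.3(d)]{Li}. Neeman \cite{Nm2} constructs $\psi$ for unbounded
complexes and for stacks, within a 2-categorical redevelopment of $(-)^!$. From him
we take the device of applying base change to a fiber square in which one side is a
monomorphism and the opposite side an identity; see also \cite[Remark 2.7]{Nm3}. In
\cite[Lemma 3.1]{Nm3} he derives a case of Theorem~\ref{supports}(b) for $g^\times$
directly from pseudofunctoriality, but he passes to $\LL g^*$ and to local
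cohomology through the classification. Another approach \cite{Kh,Nm4,Ji,AJL} takes
\eqref{flatformula} as the definition of $f^!$. There too base change comes before
pseudofunctoriality, but the maps must be flat or of finite Tor-dimension. Finally,
our extension of $\psi$ to $\sE$ follows the pattern of Deligne's gluing argument
\cite[\S3]{De} (see also \cite{Zh}), as does the construction in \cite{ILN}. Gluing
presupposes an exchange relation between proper maps and immersions, and this is
what Lemma~\ref{nearly} supplies.

\section{Preliminaries: localizing immersions, twisted inverse images,
base-change maps}\label{prelim}

\begin{para}\label{conv}
All schemes are noetherian and all scheme-maps are in $\sE$, a category with fiber
products \cite[2.2]{Nk}. Inside the derived category $\D(X)$ of
$\mathcal O_X$-modules, $\Dqc(X)$ consists of the complexes with quasi-coherent
cohomology, and $\Dqcpl(X)$ of those whose cohomology is also bounded below.
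\emph{From now on $f_*$, $f^*$ and $\otimes$ denote derived functors.} They
preserve $\Dqc$, and there they satisfy the projection formula
$f_*E\otimes F\cong f_*(E\otimes f^*F)$ \cite[\S3.9]{Li}.

For $f\colon X\to Y$, the functor $f_*\colon\Dqc(X)\to\D(Y)$ has a right adjoint
$f^\times$. These adjoints preserve $\Dqcpl$ and form a pseudofunctor
\cite[4.1.1, 4.1.2]{Li}. The internal hom of $\Dqc(X)$ is
$\RHqc_X(E,-):=\id_X^\times\RH_X(E,-)$; it is right adjoint to $-\otimes E$.
\end{para}

\begin{para}\label{locimm}
A map $j\colon X\to Z$ is a \emph{localizing immersion} if, over some affine
neighborhood of each point of $j(X)$, it has the form $\spec S^{-1}A\to\spec A$.
Such maps are injective, flat, formally \'etale monomorphisms, and they are stable
under composition and base change \cite[2.8]{Nk}. By the theorem of Nagata and Nayak
\cite[Theorem 4.1]{Nk}, every $f$ has a \emph{compactification} $f=pj$, with $j$ a
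localizing immersion and $p$ proper.

We will often use the following remark: \emph{if $f=tq$ and $t$ is a monomorphism,
then $q$ is the base change of $f$ along $t$}, the other projection being the
identity.
\end{para}

\begin{para}\label{squares}
A \emph{flat square} is a fiber square
\begin{equation}\label{Xi}
\begin{CD}
X' @>v>> X\\
@V{f'}VV @VV{f}V\\
Y' @>>u> Y
\end{CD}
\end{equation}
with $u$ flat. For such a square the canonical map
$\theta\colon u^*f_*\to f'_*v^*$ is an isomorphism on $\Dqc(X)$ \cite[3.9.5]{Li}.
Let
\[
\beta^\times\colon v^*f^\times\longrightarrow f'^\times u^*
\]
be adjoint to the composite $f'_*v^*f^\times\to u^*f_*f^\times\to u^*$ of
$\theta^{-1}$ and the counit.

For instance, let $f=u=j$ be a localizing immersion and $f'=v=\id$. Then $\theta$ is
the counit $\epsilon\colon j^*j_*\to\id$, which is therefore invertible, and
$\beta^\times$ is the composite
\begin{equation}\label{psij}
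j^\times\xto{\ \epsilon^{-1}\ }j^*j_*j^\times\xto{\ j^*(\text{counit})\ }j^*.
\end{equation}
\end{para}

\begin{para}\label{shriek}
The twisted inverse image $(-)^!$ is a $\Dqcpl$-valued pseudofunctor on $\sE$. It is
identified with $(-)^\times$ on proper maps and with $(-)^*$ on formally \'etale
maps. It comes with an \emph{isomorphism}
\[
\beta^!\colon v^*f^!\longrightarrow f'^!u^*
\]
for each flat square, and the following hold (\cite[Theorems 4.8.1 and 4.8.3]{Li},
extended to $\sE$ in \cite[5.2, 5.3]{Nk}).
\begin{enumerate}
\item[(B1)] When two flat squares are pasted, vertically or horizontally, the map
$\beta^!$ of the resulting square is the composite of the maps induced by the two
given ones.
\item[(B2)] If $f$ is proper then $\beta^!=\beta^\times$.
\item[(B3)] If $f$ is formally \'etale then $\beta^!$ is the canonical isomorphism
$v^*f^*\cong f'^*u^*$.
\end{enumerate}
Here and below, the structure isomorphisms of pseudofunctors are suppressed. These
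properties are among those assumed in \cite[\S1.1]{ILN}.

Property (B1) holds for $\beta^\times$ as well. Indeed, $\theta$ is the mate of the
isomorphism $f'^*u^*\cong v^*f^*$, the map $\beta^\times$ is the mate of
$\theta^{-1}$, and passage to mates respects pasting in both directions
\cite[\S2]{KS}.
\end{para}

\section{The comparison map}\label{comparison}

A \emph{comparison over} $f\colon X\to Y$ is a map $a\colon f^\times\to f^!$ of
functors on $\Dqcpl(Y)$. If $b$ is a comparison over $g\colon Y\to Z$, then the
horizontal composite $a\star b\colon f^\times g^\times\to f^!g^!$ is a comparison
over $gf$, which we denote by $b\cdot a$. This product is associative, because
$(-)^\times$ and $(-)^!$ are pseudofunctors. Over a proper $f$ there is the identity
comparison $1_f$, and $1_g\cdot1_f=1_{gf}$. A \emph{pseudofunctorial map}
$(-)^\times\to(-)^!$ is a family of comparisons $\psi(f)$ with $\psi(\id)=1_{\id}$
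and $\psi(gf)=\psi(g)\cdot\psi(f)$.

Given a flat square \eqref{Xi}, and comparisons $a$ over $f$ and $a'$ over $f'$, we
write $a\bc a'$ if
\[
\beta^!\circ v^*a=a'u^*\circ\beta^\times\colon\quad
v^*f^\times\longrightarrow f'^!u^*.
\]

\begin{thm}\label{main}
\textup{(a)} There is a unique pseudofunctorial map $\psi\colon(-)^\times\to(-)^!$
such that $\psi(p)=1_p$ for every proper $p$, and $\psi(j)$ is the map
\eqref{psij} for every localizing immersion~$j$.

\textup{(b)} For every flat square \eqref{Xi} one has $\psi(f)\bc\psi(f')$.
\end{thm}

Two lemmas precede the proof. The first restates \S\ref{shriek} as rules for $\bc$.

\begin{sublem}\label{rules}
Consider a flat square \eqref{Xi}.
\begin{enumerate}
\item[(i)] If $f$ is proper, then $1_f\bc1_{f'}$.
\item[(ii)] If $v$ is an isomorphism, then for each $a'$ there is exactly one $a$
with $a\bc a'$.
\item[(iii)] If $a\bc a'$, and $b\bc b'$ for a flat square pasted below
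\eqref{Xi}, then $b\cdot a\bc b'\cdot a'$.
\item[(iv)] Let $a'\bc a''$ for a flat square pasted to the left of \eqref{Xi},
with top arrow $v'$. Then $a\bc a'$ implies $a\bc a''$, and the converse holds if
$v'$ is an isomorphism.
\end{enumerate}
\end{sublem}

\begin{proof}
Rule (i) is (B2), and (ii) holds because $\beta^!$ is invertible and $v^*$ is an
equivalence.

For (iii), let the lower square have sides $g'$, $g$ and bottom arrow $w$. By (B1),
the rows of
\[
\begin{CD}
v^*f^\times g^\times @>>> f'^\times u^*g^\times @>>> f'^\times g'^\times w^*\\
@V{v^*a\,\star\,b}VV @VV{a'\star\,u^*b}V @VV{a'\star\,b'w^*}V\\
v^*f^!g^! @>>> f'^!u^*g^! @>>> f'^!g'^!w^*
\end{CD}
\]
compose to the maps $\beta^\times$ and $\beta^!$ of the pasted square. The left half
commutes because $a\bc a'$, and the right half because $b\bc b'$.

For (iv), let the left square have sides $f''$, $f'$ and bottom arrow $u'$. By (B1),
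$a\bc a''$ means that the border of
\[
\begin{CD}
v'^*v^*f^\times @>>> v'^*f'^\times u^* @>>> f''^\times u'^*u^*\\
@V{v'^*v^*a}VV @VV{v'^*a'u^*}V @VV{a''u'^*u^*}V\\
v'^*v^*f^! @>{\sim}>> v'^*f'^!u^* @>{\sim}>> f''^!u'^*u^*
\end{CD}
\]
commutes. The right half commutes and its bottom arrow is invertible, so the border
commutes if and only if the left half does. The left half is $v'^*$ applied to the
equation defining $a\bc a'$.
\end{proof}

Call $f$ \emph{nearly proper} if $f=tq$, with $q$ proper and $t$ a localizing
immersion. (The order is opposite to that in a compactification.) This class is
stable under base change, and it contains the proper maps and the localizing
immersions. By \S\ref{locimm} and rule (ii), each factorization $f=tq$ determines a
unique comparison $a$ over $f$ such that $a\bc1_q$ along $t$.

\begin{sublem}\label{nearly}
This comparison depends only on $f$; call it $\psi(f)$. It has the following
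properties.
\begin{enumerate}
\item[(a)] On proper maps and on localizing immersions it has the values prescribed
in Theorem~\textup{\ref{main}}.
\item[(b)] For every flat square \eqref{Xi} with $f$ nearly proper,
$\psi(f)\bc\psi(f')$.
\item[(c)] If $f$, $g$ and $gf$ are nearly proper, then
$\psi(gf)=\psi(g)\cdot\psi(f)$.
\end{enumerate}
\end{sublem}

\begin{proof}
Take a flat square \eqref{Xi} and \emph{arbitrary} factorizations of the above kind,
\[
f\colon X\xto{\,q\,}T\xto{\,t\,}Y,\qquad f'\colon X'\xto{\,q'\,}T'\xto{\,t'\,}Y',
\]
with associated comparisons $a$ and $a'$. We claim that $a\bc a'$. Set
$T'':=T'\times_YT$ and $q'':=(q',qv)\colon X'\to T''$. The projection $T''\to T$ is
flat, and $T''\to T'$ is a localizing immersion. By \S\ref{locimm}, $q''$ is the base
change to $T''$ of $q'$, hence of $f$, hence of $q$. Rule (i) gives
\[
a\bc1_q\bc1_{q''}\qquad\text{and}\qquad a'\bc1_{q'}\bc1_{q''},
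\]
so $a\bc1_{q''}$ and $a'\bc1_{q''}$ by (iv). The square joining $q''$ to $f'$ has top
arrow $\id_{X'}$, so the converse part of (iv) proves the claim.

When $u$ and $v$ are identities, the claim gives both $a\bc a'$ and $a'\bc a'$,
whence $a=a'$ by (ii). Thus $\psi(f)$ is well defined, and the claim is (b).

For (a), if $f$ is proper take $t=\id$ and use (i). If $f$ is a localizing immersion
take $q=\id$. Then $\beta^!$ is the identity by (B3), so $\psi(f)=\beta^\times$,
which is \eqref{psij}.

For (c), write $g=t_1q_1$ and $gf=t_2q_2$, with $q_i$ proper and
$t_i\colon T_i\to Z$ localizing immersions. Base-change $f$ and $g$ along the
localizing immersion $t\colon T_1\times_ZT_2\to Z$. The resulting maps $g'$ and
$g'f'$ are proper, being base changes of $q_1$ and $q_2$; hence $f'$ is proper too.
By (a), (b) and (iii),
\[
\psi(g)\cdot\psi(f)\bc1_{g'}\cdot1_{f'}=1_{g'f'}
\qquad\text{and}\qquad\psi(gf)\bc1_{g'f'}.
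\]
Since $gf$ factors through $t$, rule (ii) applies and gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{main}}]
For a compactification $f=pj$ we are forced to set
\[
\psi(f):=\psi(p)\cdot\psi(j),
\]
which proves uniqueness. For nearly proper $f$ this agrees with the earlier
definition, by Lemma~\ref{nearly}(c).

Let $X\xto{j_i}Z_i\xto{p_i}Y$ $(i=1,2)$ be two compactifications of $f$, and let
$\pi_i\colon Z_1\times_YZ_2\to Z_i$ be the projections, which are proper. The map
$h:=(j_1,j_2)$ is nearly proper: it is the graph $X\to X\times_YZ_2$ of $j_2$, a
closed immersion, followed by a base change of $j_1$ (cf.\ the proof of
\cite[Lemma 3.2]{Nk}). By Lemma~\ref{nearly}(c),
\[
\psi(p_i)\cdot\psi(j_i)=\psi(p_i)\cdot\psi(\pi_i)\cdot\psi(h)
=\psi(p_i\pi_i)\cdot\psi(h).
\]
As $p_1\pi_1=p_2\pi_2$, the comparison $\psi(f)$ is well defined.

Next let $f=p_1j_1$ and $g=p_2j_2$ be compactifications of composable maps, and let
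$p_3j_3$ be a compactification of the nearly proper map $j_2p_1$. Then
$(p_2p_3)(j_3j_1)$ is a compactification of $gf$, and Lemma~\ref{nearly}(c) gives
\begin{align*}
\psi(g)\cdot\psi(f)&=\psi(p_2)\cdot\psi(j_2p_1)\cdot\psi(j_1)\\
&=\psi(p_2)\cdot\psi(p_3)\cdot\psi(j_3)\cdot\psi(j_1)
=\psi(p_2p_3)\cdot\psi(j_3j_1)=\psi(gf).
\end{align*}
This proves (a). A base change of a compactification is a compactification, so (b)
follows from Lemma~\ref{nearly}(b) and rule (iii).
\end{proof}

\begin{subrem}
The proof of Theorem~\ref{main}(a) needs only those flat squares in which $u$ is a
localizing immersion. For these, $\beta^!$ is the structure isomorphism
$v^!f^!\cong f'^!u^!$. Then (B1) and (B3) are formal, and (B2) is one of the
conditions that define $(-)^!$.
\end{subrem}

We turn to supports. The \emph{support} $\supp E$ of $E\in\Dqc(X)$ is the set of
$x\in X$ such that $E_x\otimes\kappa(x)\ne0$, where $\kappa(x)$ is the residue field;
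see Appendix~\ref{app}. A subset of $X$ is \emph{specialization-closed} if it is a
union of closed subsets.

\begin{thm}\label{supports}
Let $f\colon X\to Y$ be in $\sE$, and let $G\in\Dqcpl(Y)$. Each of the following
functors takes $\psi(f)G\colon f^\times G\to f^!G$ to an isomorphism:
\begin{enumerate}
\item[(a)] $\R\vG_W$, $\ E\otimes-\ $ and $\ \RHqc_X(E,-)$, where $W$ is a union of
closed subsets of $X$ that are each proper over $Y$, and $E\in\Dqc(X)$ satisfies
$\supp E\subseteq W$;
\item[(b)] $g^*\RHqc_X(F,-)$, $\ g^\times\RHqc_X(F,-)\ $ and
$\ g^\times\RH_X(F,-)$, where $g\colon V\to X$ is such that $fg$ is proper, and
$F\in\Dqc(X)$.
\end{enumerate}
\end{thm}

As in \cite[\S2.3]{ILN}, one reduces to a localizing immersion $j$ and examines the
unit $\id\to j_*j^*$.

\begin{sublem}\label{cone}
Let $j\colon X\to Z$ be a localizing immersion, and let $W\subseteq X$ be such that
$j(W)$ is specialization-closed in $Z$. Then $W$ is specialization-closed, and for
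every $H\in\Dqc(Z)$ the cone $C$ of the map $\varphi\colon j^\times H\to j^*H$ given
by \eqref{psij} has support disjoint from~$W$.
\end{sublem}

\begin{proof}
The first assertion holds because $W=j^{-1}j(W)$. Let $N$ be the cone of the unit
$H\to j_*j^*H$. Since $\epsilon$ is invertible, $j^*N=0$, so $\supp N$ is disjoint
from $j(X)$ by \eqref{formulas}. Let $E\in\Dqc(X)$ have support in $W$. Then
$\supp j_*E\subseteq j(W)$ by Lemma~\ref{detect}, so $\Hom(j_*E,N[n])=0$ for all $n$
by Lemma~\ref{orth}. Hence the middle map in
\[
\Hom(E,j^\times H)\cong\Hom(j_*E,H)\longrightarrow\Hom(j_*E,j_*j^*H)
\cong\Hom(E,j^*H)
\]
is bijective; the last isomorphism is given by adjunction and $\epsilon$. With
$\tau\colon j_*j^\times H\to H$ the counit, the composite sends $\alpha$ to
$j^*(\tau\circ j_*\alpha)\circ\epsilon_E^{-1}$, which is $\varphi\circ\alpha$ by
naturality of $\epsilon$. The same holds for the shifts of $E$, so $\Hom(E,C)=0$. Now
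apply Lemma~\ref{orth} again.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{supports}}]
All the functors are triangulated, so we must show that they annihilate the cone $C$
of $\psi(f)G$. In case (b), set $W:=g(V)$. Let $X\xto{j}Z\xto{p}Y$ be a
compactification of $f$. A $Y$-map to $Z$ from a scheme proper over $Y$ has closed
image, so in both cases $j(W)$ is specialization-closed. Lemma~\ref{cone}, with
$H=p^\times G$, shows that $\supp C\cap W=\varnothing$. Thus $\R\vG_WC=0$ by
Lemma~\ref{orth}.

Let $E,F\in\Dqc(X)$, with $\supp E\subseteq W$. Then $E\otimes C$ has empty support,
so it vanishes by Lemma~\ref{detect}. Also $\supp(E\otimes F)\subseteq W$, so
Lemma~\ref{orth} gives
\[
\Hom\bigl(F,\RHqc_X(E,C)\bigr)\cong\Hom\bigl(E,\RHqc_X(F,C)\bigr)
\cong\Hom(E\otimes F,C)=0.
\]
Letting $F$ vary, we get $\RHqc_X(E,C)=0$, which completes (a).

Letting $E$ vary, we see from Lemma~\ref{orth} that $K:=\RHqc_X(F,C)$ has support
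disjoint from $W$. In case (b), then, $g^*K$ has empty support and so vanishes. For
any $M\in\Dqc(V)$ we have $\supp g_*M\subseteq W$, so
$\Hom(M,g^\times K)\cong\Hom(g_*M,K)=0$; thus $g^\times K=0$. Finally,
$g^\times\RH_X(F,C)\cong g^\times K$, because $g^\times\cong g^\times\id_X^\times$.
\end{proof}

\begin{subrem}
Boundedness of $G$ played no part in this proof. So Theorem~\ref{supports} holds for
all $G\in\Dqc(Y)$, if $\psi(f)G$ is taken to be the map
$j^\times p^\times G\to j^*p^\times G$, as in \cite[Remark 2.3.6]{ILN}.
\end{subrem}

\section{An application}\label{appl}

\begin{para}
We recall from \cite[Lemma 3.2.1]{ILN} how $\psi$ leads to a formula for $f^!$ that
involves no choices. Let $f\colon X\to Y$ be flat, let $\pi_1,\pi_2$ be the
projections of $X\times_YX$, and let $\delta$ be the diagonal. Since
$\pi_1\delta=\id$ is proper, Theorem~\ref{supports}(b), with $F$ the structure sheaf,
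shows that $\delta^*\psi(\pi_1)$ is invertible. Hence on $\Dqcpl(Y)$,
\begin{equation}\label{flatformula}
f^!\cong\delta^*\pi_2^*f^!\cong\delta^*\pi_1^!f^*\cong\delta^*\pi_1^\times f^*.
\end{equation}
By Theorem~\ref{main}(b), this isomorphism identifies $\psi(f)$ with
$\delta^*\beta^\times$. When $f$ corresponds to a ring homomorphism $R\to S$, the
right side of \eqref{flatformula} takes $M$ to
$S\otimes_{S\otimes_RS}\R\!\Hom_R(S,S\otimes_RM)$. For $M=R$ this is the description
of the relative dualizing complex in \cite[\S4]{AILN}.
\end{para}

\appendix

\section{Supports}\label{app}

The notion of support used here goes back to Foxby \cite{Fx}, and the two lemmas
below are known. For affine schemes see \cite[\S2]{Nm1} and \cite[\S5]{BIK},
especially Corollary 5.8 of the latter. We include direct proofs.

\begin{para}
For $x\in X$, let $\iota\colon\spec\kappa(x)\to X$ be the canonical map, and set
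$k(x):=\iota_*\kappa(x)$. For $E\in\Dqc(X)$ the projection formula gives
$E\otimes k(x)\cong\iota_*\iota^*E$. So $x\in\supp E$ if and only if
$E\otimes k(x)\ne0$, which is the definition of support in \cite{ILN}.

In a triangle, the support of each vertex lies in the union of the supports of the
other two. Moreover, for any map $h$,
\begin{equation}\label{formulas}
\begin{gathered}
\supp(E\otimes F)=\supp E\cap\supp F,\qquad \supp h^*F=h^{-1}(\supp F),\\
\supp k(x)=\{x\}.
\end{gathered}
\end{equation}
The first two equalities reduce to statements about complexes of vector spaces. For
the third, note that if $y\ne x$ then some element of the maximal ideal of
$\mathcal O_{X,y}$ acts invertibly on the stalk $k(x)_y$. Indeed, this stalk is
$\kappa(x)$ if $y\in\overline{\{x\}}$, and is $0$ otherwise.
\end{para}

\begin{lem}\label{detect}
Let $E\in\Dqc(X)$. If $\supp E=\varnothing$, then $E=0$. For any $h\colon X\to Z$ one
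has $\supp h_*E\subseteq h(\supp E)$.
\end{lem}

\begin{proof}
Suppose that $M:=E_x\ne0$, and set $A:=\mathcal O_{X,x}$. Choose an ideal $\fp$ of
$A$ maximal among those with $M\otimes A/\fp\ne0$. For $s\notin\fp$, the functor
$M\otimes-$ annihilates the last term of
\[
0\longrightarrow A/(\fp:s)\xto{\ s\ }A/\fp\longrightarrow A/(\fp+sA)
\longrightarrow0,
\]
and so it makes the first map invertible. By maximality, $(\fp:s)=\fp$. Thus $\fp$ is
prime, and every $s\notin\fp$ acts invertibly on $M\otimes A/\fp$. Therefore
$M\otimes\kappa(\fp)\cong M\otimes A/\fp\ne0$, and the point of $X$ corresponding to
$\fp$ lies in $\supp E$.

If $z\notin h(\supp E)$, then $E\otimes h^*k(z)$ has empty support by
\eqref{formulas}. So it vanishes, and
$h_*E\otimes k(z)\cong h_*(E\otimes h^*k(z))=0$.
\end{proof}

\begin{lem}\label{orth}
Let $W\subseteq X$ be specialization-closed. For $C\in\Dqc(X)$ the following are
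equivalent.
\begin{enumerate}
\item[(i)] $\supp C\cap W=\varnothing$.
\item[(ii)] $\R\vG_WC=0$.
\item[(iii)] $\Hom(E,C)=0$ for all $E\in\Dqc(X)$ with $\supp E\subseteq W$.
\end{enumerate}
\end{lem}

\begin{proof}
For $F\in\Dqc(X)$, let $L_WF$ be the cone of $\R\vG_WF\to F$. We first show that
$\R\vG_WF$ and $L_WF$ lie in $\Dqc(X)$, and that
\begin{equation}\label{split}
\supp\R\vG_WF\subseteq W,\qquad\supp L_WF\cap W=\varnothing.
\end{equation}
We may assume that $F$ is K-injective. Then $\R\vG_WF=\vG_WF$ has zero stalks outside
$W$, and $L_WF$ is the filtered colimit of the complexes $F/\vG_VF$, where $V$ runs
through the closed subsets of $X$ contained in $W$. With
$j\colon X\setminus V\to X$ the inclusion, the standard local cohomology triangle
shows that $F/\vG_VF\cong j_*j^*F\in\Dqc(X)$. For $x\in V$ we have $j^*k(x)=0$, so
$j_*j^*F\otimes k(x)=0$ by the projection formula. Each $x\in W$ lies in all
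sufficiently large $V$. Since cohomology and Tor commute with filtered colimits, and
such colimits preserve quasi-coherence, the assertions follow.

(i)$\Rightarrow$(ii). By \eqref{split}, the support of $\R\vG_WC$ lies in
$W\cap(\supp C\cup\supp L_WC)=\varnothing$. Apply Lemma~\ref{detect}.

(ii)$\Rightarrow$(iii). In the same way $L_WE$ has empty support, so $\R\vG_WE\to E$
is an isomorphism. Hence every map $E\to C$ factors through $\R\vG_WC=0$.

(iii)$\Rightarrow$(i). By \eqref{split}, the map $\R\vG_WC\to C$ is zero. So $C$ is a
direct summand of $L_WC$, whose support is disjoint from $W$.
\end{proof}

\end{document}
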